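\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title{Hypersurfaces with many Brieskorn--Pham singularities}
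\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=V(f)\subset \Ps^n$ be a hypersurface of degree $d$ whose singular points all have local equation $y_1^{k_1}+\dots+y_n^{k_n}$, with large exponents. We prove that if the total Milnor number of $X$ is close to its upper bound $(d-1)^n$, then $f=a_1g_1^{k_1}+\dots+a_ng_n^{k_n}$, with forms $a_i$ of small degree.

As a consequence, Zariski's characterization of the sextics with six cusps on a conic extends to every dimension and every degree, provided the exponents are large. We also answer a question of Kloosterman for Brieskorn--Pham singularities: for arbitrary exponents and large degree, the singularities of $V(g_1^{k_1}+\dots+g_n^{k_n})$ also occur on a hypersurface with constant Alexander polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}
Let $X=V(f)\subset \Ps^n$, with $n\geq 2$, be a complex hypersurface of degree $d$ with isolated singularities. A \emph{Brieskorn--Pham point of type $(k_1,\dots,k_n)$} of $X$ is a point at which $X$ has the equation $y_1^{k_1}+\dots+y_n^{k_n}=0$ in suitable analytic coordinates. The simplest way to obtain many such points is to take
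\[ f=g_1^{k_1}+\dots+g_n^{k_n},\qquad \deg g_i=d/k_i.\]
We then say that $X$ is of \emph{torus type}. For general $g_i$ there are $d^n/(k_1\cdots k_n)$ singular points.

The problem of recognizing such an equation from the singularities goes back to Zariski \cite{Zar29,Zar31}. A plane sextic with six cusps is of torus type if and only if the cusps lie on a conic, and this happens if and only if its Alexander polynomial $\Delta_X$ is non-constant. For plane curves this has been extended in several directions, for instance by Degtyarev \cite{Deg}, by Cogolludo and Libgober \cite{CogLib}, and by Artal, Cogolludo and Libgober \cite{ACL}. Their methods rest on K3 surfaces or on Albanese maps of cyclic covers, and are specific to curves.

Kloosterman \cite[Example 4.1]{Klo} showed that in every dimension a general hypersurface of torus type has non-constant Alexander polynomial. He left open whether the same singularities can occur together with a constant Alexander polynomial. Extending an example of Greuel, Lossen and Shustin \cite{GLS}, he also exhibited these hypersurfaces as the boundary cases of the families
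\begin{equation}\label{eqnFam} f=a_1g_1^{k_1}+\dots+a_ng_n^{k_n},\end{equation}
whose deformation spaces are not $T$-smooth when the $a_i$ have small degree \cite[Example 4.3]{Klo}.

We prove a converse: for large exponents, \emph{every} hypersurface with roughly this many singular points is of the form (\ref{eqnFam}). Nothing is assumed about the Alexander polynomial or about the position of the points. Write $\mu(X)$ for the sum of the Milnor numbers of $X$.

\begin{theorem}\label{thmMain}
For every $n\geq 2$ there are constants $\eps_0,C>0$ with the following property. Let $0<\eps\leq\eps_0$. Let $X=V(f)\subset\Ps^n$ be a hypersurface of degree $d$ such that every singular point is a Brieskorn--Pham point of multiplicity at least $1/\eps$, and such that
\[ \mu(X)\geq (1-\eps)(d-1)^n.\]
Then $f=a_1h_1+\dots+a_nh_n$ for forms $a_i,h_i$, where $\deg a_i\leq C\eps d$ and every irreducible factor of $h_i$ has multiplicity at least $1/\eps$.

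If all singular points have the same type $(k_1,\dots,k_n)$, then we can take $h_i=g_i^{k_i}$ for forms $g_i$.
\end{theorem}

The number $(d-1)^n-\mu(X)$ is the degree of the polar map of $X$ \cite{DimPap}. The hypersurfaces with isolated singularities and polar degree $1$ or $2$ were classified in \cite{Huh} and \cite{SST}. For our class of singularities, Theorem~\ref{thmMain} covers all polar degrees up to a fixed proportion of the maximal one. For plane curves, du Plessis and Wall \cite{dPW} showed that a large total Tjurina number forces a relation of low degree between the partials of $f$. Such a relation is also the first step of our proof.

From Theorem~\ref{thmMain} we deduce an analogue of Zariski's theorem in every dimension.

\begin{theorem}\label{thmZar}
For every $n\geq 2$ there is an integer $k_0$ with the following property. Let $k_1,\dots,k_n\geq k_0$ and let $\alpha=\sum 1/k_i$. Let $X\subset \Ps^n$ be a hypersurface of degree $d$ whose singular points are all Brieskorn--Pham points of type $(k_1,\dots,k_n)$. Then the following are equivalent:
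\begin{enumerate}
\item $X$ is of torus type;
\item $\alpha d$ is an integer and the singular points of $X$ fail to impose independent conditions on the forms of degree $\alpha d-n-1$.
\end{enumerate}
If the $k_i$ are pairwise coprime, then these conditions hold if and only if $\Delta_X$ has a zero of order $k_1\cdots k_n$. If the $k_i$ are distinct primes, then they hold if and only if $\Delta_X$ is non-constant.
\end{theorem}

The answer to Kloosterman's question turns out to depend on the degree. The first part of the following result holds for all exponents.

\begin{theorem}\label{thmPair}
Let $n\geq2$, let $k_1,\dots,k_n\geq 2$ and let $d$ be a common multiple of the $k_i$. Consider the hypersurfaces of degree $d$ in $\Ps^n$ whose singular locus consists of exactly $d^n/(k_1\cdots k_n)$ Brieskorn--Pham points of type $(k_1,\dots,k_n)$.
\begin{enumerate}
\item If $d$ is sufficiently large, then one of them has constant Alexander polynomial.
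\item There is a constant $c>0$, depending only on $n$, such that if $k=\min k_i\geq k_0$ and $d\leq ck^2$, then all of them are of torus type.
\end{enumerate}
\end{theorem}

Theorems~\ref{thmMain} and~\ref{thmZar} say nothing about nodes or cusps, and we have not computed the constants. The proof uses that the local equation has only $n$ terms. We do not know whether there is a similar statement for arbitrary weighted homogeneous singularities.

The proof of Theorem~\ref{thmMain} borrows a pattern from transcendence theory, where Siegel's lemma is combined with a zero estimate. Our zero estimate is the classical intersection with polar hypersurfaces. These tools are set up in Section~\ref{secEst}. In Section~\ref{secDec} we use them to show that the partials of $f$ satisfy a linear differential system of rank $n$ with coefficients of small degree. At most singular points this system agrees to high order with the one whose solutions are the gradients of the $y_i^{k_i}$. The main point is that this is also true at most singular points of \emph{each} component of the polar divisor of the system. This determines all the residues, and from them we deduce that the system has a basis of polynomial solutions. These are the gradients of the summands of $f$.

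Theorem~\ref{thmZar} is proved in Section~\ref{secAlex}. Section~\ref{secExa} contains examples and the proof of Theorem~\ref{thmPair}.

\section{Estimates at the singular points}\label{secEst}

\begin{notation}
Let $R=\C[x_0,\dots,x_n]$, let $f\in R_d$ and let $S$ be the singular locus of $X=V(f)$. We write $\partial_a=\partial/\partial x_a$, $f_a=\partial_af$ and $f_{ab}=\partial_a\partial_bf$. A \emph{polar} is a $\C$-linear combination of $f_0,\dots,f_n$. We choose coordinates such that $S\cap V(x_0)=\emptyset$. By setting $x_0=1$ we regard forms as elements of the analytic local ring $\cO_p$ of $\Ps^n$ at $p\in S$.
\end{notation}

\begin{assumption}
In this section and the next one $X$ satisfies the hypotheses of Theorem~\ref{thmMain}, and $\eps$ is sufficiently small in terms of $n$. In particular $d\geq 1/\eps$. All implied constants depend only on $n$.

A form is called \emph{small} if its degree is $O(\eps d)$. A rational function is small if it is a quotient of small forms, and a matrix or a differential form is small if its coefficients are. Smallness is preserved by a bounded number of field operations and differentiations.
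\end{assumption}

\begin{notation}
For each $p\in S$ fix local coordinates in which $f=\sum y_i^{k_i}$. Put
\[ y=y_1\cdots y_n,\qquad z_i=y_i^{k_i-1},\qquad m_i=\frac{d-1}{k_i-1}\leq 2\eps d,\qquad \nu_p=\frac1{m_1\cdots m_n}.\]
We mostly suppress the dependence on $p$. For $S'\subset S$ let $\nu(S')=\sum_{p\in S'}\nu_p$. The Milnor number at $p$ equals $\nu_p(d-1)^n$, hence $\nu(S)\geq1-\eps$.

Let $v=v_p$ be the monomial valuation on the meromorphic germs at $p$ with $v(y_i)=m_i$, and let $\ini(h)$ be the initial form of $h$. Put
\[ \fa_\rho=\{h\in\cO_p\mid v(h)\geq \rho\}.\]
The valuation of a matrix, or of a differential form on the chart $x_0=1$, is the minimum of the valuations of its coefficients.
\end{notation}

Differentiation lowers $v$ by at most $2\eps d$. We have $v(z_i)=d-1$ and $f_a\in(z_1,\dots,z_n)$ for all $a$. The column vectors $\bff=(f_1,\dots,f_n)$ and $\mathbf z=(z_1,\dots,z_n)$ satisfy $\bff=M\mathbf z$, where $M=(k_i\partial_ay_i)_{a,i}$ is invertible over $\cO_p$.

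\begin{lemma}\label{lemSep}
Let $\Phi\in \cO_p[Z_1,\dots,Z_n]$ be homogeneous of degree $j$ and let $\rho\leq d-1$. If $\Phi(\bff)\in\fa_{j(d-1)+\rho}$, then all coefficients of $\Phi$ lie in $\fa_\rho$.
\end{lemma}
\begin{proof}
Since $M$ is invertible we may replace $\bff$ by $\mathbf z$. A monomial in the $y_i$ of valuation less than $d-1$ is not divisible by any $z_i$. Hence the products of such monomials with the monomials of degree $j$ in the $z_i$ are pairwise distinct, and no cancellation can occur.
\end{proof}

\begin{lemma}\label{lemInt}
Let $\Xi$ be an invertible matrix of meromorphic germs at $p$ such that $v(\dd\Xi\cdot\Xi^{-1})\geq\rho>0$. Then there is an invertible constant matrix $\Xi_0$ with $v(\Xi-\Xi_0)\geq\rho$.
\end{lemma}
\begin{proof}
Let $E=\sum m_iy_i\,\partial/\partial y_i$. For a meromorphic germ $h$ we have $v(Eh)\geq v(\dd h)$, and $v(Eh)=v(h)$ unless $v(h)=0$. Since $v(\dd \Xi)\geq v(\Xi)+\rho$, we find $v(\Xi)=0$ and $v(\dd\Xi)\geq\rho$. An entry of valuation $0$ has constant initial form, because otherwise one of its partials would have negative valuation. Hence $\Xi=\Xi_0+\Xi_1$ with $\Xi_0$ constant and $v(\Xi_1)>0$, and then $v(\Xi_1)=v(E\Xi_1)\geq\rho$. The same argument gives $v(\det\Xi)=0$, so $\Xi_0$ is invertible.
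\end{proof}

We will use the weighted form of the standard bound for local intersection multiplicities:
\begin{equation}\label{eqnLoc} \dim\cO_p/(h_1,\dots,h_n)\geq\nu_p\,v(h_1)\cdots v(h_n).\end{equation}
Equality holds if the initial forms have no common zero outside the origin. This reduces to the unweighted statement by substituting suitable powers for the $y_i$.

\begin{lemma}\label{lemBez}
Let $G,A$ be nonzero forms.
\begin{enumerate}
\item We have $\nu(S)\leq1$ and $\sum_{p\in S}\nu_pv_p(G)\leq\deg G$.
\item If $G$ and $A$ are coprime, then $\sum_{p\in S}\nu_pv_p(G)v_p(A)\leq\deg G\deg A$.
\item Suppose that $G$ and $A$ are coprime, and that for each $p\in S'\subset S$ we are given $h_p\in \cO_p$ with $G,A\in(h_p)+\fa_\rho$. Then
\[ \rho\sum_{p\in S'}\nu_p\min(v_p(h_p),v_p(G))\leq\deg G\deg A.\]
\end{enumerate}
\end{lemma}
\begin{proof}
The polars have finite base locus. Hence we can complete each of the sequences $\emptyset$, $(G)$ and $(G,A)$ with general polars to a sequence of $n$ forms with finitely many common zeros. Polars have degree $d-1$ and valuation at least $d-1$, so (1) and (2) follow from (\ref{eqnLoc}) and B\'ezout's theorem.

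For (3), write $G\equiv uh_p\bmod\fa_\rho$ and let $t\in\C$ be general and close to $0$. Replacing $G$ by $G+th_p$ does not increase the intersection multiplicity at $p$. Since $u+t$ is a unit, $A$ is congruent modulo $G+th_p$ to an element of $\fa_\rho$. Now apply (\ref{eqnLoc}) and B\'ezout's theorem as before.
\end{proof}

In particular, a small form vanishes identically if it has valuation at least $d/4$ at all points of a set $S'$ with $\nu(S')\geq 1/2$. We call this the \emph{zero estimate}. The next lemma describes a situation in which the second inequality of Lemma~\ref{lemBez}(1) is almost an equality.

\begin{lemma}\label{lemTwo}
Let $Q$ be an irreducible form. Let $D,D'\in R^{n+1}$ be small homogeneous vectors, linearly independent over the fraction field of $R/(Q)$, such that $Q$ divides $\sum D_af_a$ and $\sum D'_af_a$. Then
\[ \sum_{p\in S}\nu_pv_p(Q)\geq(1-O(\eps))\deg Q.\]
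\end{lemma}
\begin{proof}
Let $P_1,\dots,P_{n-1}$ be general polars, with coefficient vectors $\xi_1,\dots,\xi_{n-1}$. The scheme $Y=V(Q,P_1,\dots,P_{n-1})$ is finite of length $(d-1)^{n-1}\deg Q$. At $p\in S$ the initial forms of the $P_j$ are general linear combinations of the $z_i$. Hence equality holds in (\ref{eqnLoc}), and $Y$ has length $\nu_pv_p(Q)(d-1)^{n-1}$ at $p$.

By Bertini's theorem $Y\setminus S$ is reduced. At each of its points the nonzero vector $(f_0,\dots,f_n)$ is annihilated by $D,D',\xi_1,\dots,\xi_{n-1}$. Hence the determinant $\delta$ of these vectors vanishes on $Y\setminus S$. The form $\delta$ is small and not divisible by $Q$. Intersecting $V(Q,\delta)$ with $n-2$ general linear combinations of the $P_j$, we see that $Y\setminus S$ has at most $(d-1)^{n-2}\deg Q\deg\delta$ points.
\end{proof}

\begin{lemma}\label{lemDiv}
Put $\rho=2^{-n-3}d$. Let $G,A$ be coprime nonzero forms with $A$ small. Suppose that $yA\in(G)+\fa_{d/4}$ at each $p\in S'\subset S$. For $p\in S'$ let $I_p$ be the set of indices $i$ such that
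\[ y_i\mid\ini(G),\qquad G\in(y_i)+\fa_\rho,\qquad A\notin(y_i)+\fa_{\rho/2}.\]
Then
\[ \sum_{p\in S'}\nu_p\Big(v_p(G)-\sum_{i\in I_p}m_i\Big)=O(\eps)\deg G.\]
\end{lemma}
\begin{proof}
Fix $p\in S'$ and write $y_I=\prod_{i\in I}y_i$. We cancel the factors of $y$ one at a time. Suppose that we have $I\subset\{1,\dots,l-1\}$ and $h,u\in\cO_p$ with $v(y_Ih)\geq v(G)$ and
\[ G\equiv y_Ih,\qquad y_l\cdots y_nA\equiv hu\qquad\bmod\fa_\sigma.\]
For $l=1$ this holds with $h=G$ and $\sigma=d/4$. Setting $y_l=0$ we see that one of $h|_{y_l=0}$ and $u|_{y_l=0}$ lies in $\fa_{\sigma/2}$. In the first case we replace $h$ by $(h-h|_{y_l=0})/y_l$ and add $l$ to $I$. In the second case we replace $u$ by $(u-u|_{y_l=0})/y_l$. We obtain the same statement for $l+1$, with $\sigma/2-2\eps d$ in place of $\sigma$. After $n$ steps we have
\[ G\equiv y_Ih\bmod\fa_\rho,\qquad A\in(h)+\fa_\rho,\qquad v(y_Ih)\geq v(G).\]

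If $v(G)\geq\rho$, then $v(h)\geq v(G)/2$ and we put $h_p=h$. If $v(G)<\rho$, then $\ini(G)=y_I\ini(h)$, and for $i\in I\setminus I_p$ both $G$ and $A$ lie in $(y_i)+\fa_{\rho/2}$. In this case let $h_p$ be an element of largest valuation among $h$ and these $y_i$. In both cases $G,A\in(h_p)+\fa_{\rho/2}$ and
\[ v(G)-\sum_{i\in I_p}m_i\leq(n+1)\min(v(h_p),v(G)).\]
The result follows from Lemma~\ref{lemBez}(3).
\end{proof}

We finish this section with our version of Siegel's lemma.

\begin{proposition}\label{prpSiegel}
Let $j,s$ be positive integers, bounded in terms of $n$. Let $H_0,\dots,H_s$ be forms with degrees between $j(d-2)$ and $jd$, and let $\nu(S')\geq1-O(\eps)$. Suppose that for each $p\in S'$ there are $u_1,\dots,u_s\in\cO_p$ with $v(u_l)\geq jd-O(\eps d)$ and
\[ H_0,\dots,H_s\in(u_1,\dots,u_s)+\fa_{jd+d/4}.\]
Then the $H_r$ satisfy a nontrivial linear relation whose coefficients are small forms.
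\end{proposition}
\begin{proof}
We work in the chart $x_0=1$ and homogenize at the end. Fix $\beta>0$ with $s(1+2\beta)^n<s+1$. Put $N=\Lambda\eps d$, where $\Lambda\geq 2n/\beta$ is a constant to be chosen. At $p\in S'$ write $H_r\equiv\sum_lh_{rl}u_l \bmod \fa_{jd+d/4}$. We look for polynomials $P_r$ of degree at most $N$ such that
\[ \sum_rP_rh_{rl}\in\fa_{(1+\beta)N}\qquad\mbox{for all }l\mbox{ and all }p\in S'.\]
The colength of $\fa_\sigma$ is at most $\nu_p(\sigma+\sum m_i)^n/n!$. Since $\nu(S')\leq1$, there are at most $s(1+2\beta)^nN^n/n!$ linear conditions on at least $(s+1)N^n/n!$ unknowns. Hence there is a nontrivial solution.

For $\eps$ small in terms of $\Lambda$ we have $(1+\beta)N\leq d/4$. Then $\sum P_rH_r$ has degree at most $jd+N$ and valuation at least $jd+(1+\beta)N-O(\eps d)$ on $S'$. If it were nonzero, Lemma~\ref{lemBez}(1) would give $\beta N=O(\eps d)$, with a constant independent of $\Lambda$. This is false for large $\Lambda$.
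\end{proof}

\section{Construction of the decomposition}\label{secDec}
We first construct the differential system, then determine its poles, and finally solve it.

\begin{lemma}\label{lemRel}
\begin{enumerate}
\item For $1\leq j\leq n$, the monomials of degree $j$ in $f_1,\dots,f_n$ satisfy no nontrivial linear relation with small coefficients.
\item Let $H$ be $f_0$ or one of the $f_{ab}$ with $1\leq a,b\leq n$. Then there are small forms $B\neq0$ and $A_1,\dots,A_n$ without common factor such that
\begin{equation}\label{eqnRel} BH=A_1f_1+\dots+A_nf_n.\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from Lemma~\ref{lemSep} and the zero estimate. For the second part apply Proposition~\ref{prpSiegel} to $H,f_1,\dots,f_n$, with $j=1$ and $u_l=y_l^{k_l-2}$. The coefficient of $H$ is nonzero by the first part.
\end{proof}

\begin{notation}
We write the relation for $f_0$ as $\sum_{a=0}^nD_af_a=0$, with $D_0\neq0$. The other relations give small matrices $\Gamma_a$ with $\partial_a\bff=\Gamma_a\bff$ for $a\geq1$. Define $\Gamma_0$ by $\sum_{a=0}^nx_a\Gamma_a=(d-1)\mathrm{Id}$, and put $\Gamma=\sum\Gamma_a\dd x_a$. Then $\bff$ is a solution of the system
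\begin{equation}\label{eqnSys} \dd\bu=\Gamma\bu\end{equation}
on $\C^{n+1}$. Let $\theta=\tr\Gamma$.

At $p\in S$ put $U_p=M\diag(z_1,\dots,z_n)$ and $\Gamma^p=\dd U_p\cdot U_p^{-1}$. Then $\dd\bff=\Gamma^p\bff$ near $p$, and
\begin{equation}\label{eqnModel} \Gamma^p=\dd M\cdot M^{-1}+M\diag\Big((k_i-1)\frac{\dd y_i}{y_i}\Big)M^{-1}.\end{equation}
Let $S^\circ$ be the set of $p\in S$ such that $v_p(B)\leq d/4$ for each of the relations (\ref{eqnRel}).
\end{notation}

\begin{lemma}\label{lemGood}
For $p\in S^\circ$ we have $v_p(\Gamma-\Gamma^p)\geq d/2$. Moreover $\nu(S^\circ)\geq1-O(\eps)$, and for every irreducible form $Q$ we have
\[ \sum_{p\in S\setminus S^\circ}\nu_pv_p(Q)=O(\eps)\deg Q.\]
\end{lemma}
\begin{proof}
Consider one of the relations (\ref{eqnRel}). At $p\in S$ we can write $yH=\sum r_cf_c$ with $r_c\in\cO_p$. For $H=f_{ab}$ we take for the $r_c$ the corresponding entries of $y\Gamma^p$. Lemma~\ref{lemSep} gives
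\[ yA_c\equiv Br_c\bmod\fa_{d-1}.\]
Dividing by $yB$ proves the first statement. The second follows from Lemma~\ref{lemBez}(1) applied to $B$.

If $v_p(B)>d/4$, then the congruence shows that all of $B,A_1,\dots,A_n$ lie in $\fa_{d/5}$. One of these forms is coprime to $Q$. Applying Lemma~\ref{lemBez}(2) to this form and $Q$ gives the third statement.
\end{proof}

The choice of $f_1,\dots,f_n$ among the $n+1$ partials introduces poles of $\Gamma$ along $V(D_0)$. We have to separate these from the other poles.

\begin{definition}
Suppose $D_j\neq0$. The relation $\sum D_af_a=0$ gives a small matrix $T_j$ with $(f_a)_{a\neq j}=T_j\bff$ and $\det T_j=\pm D_j/D_0$. Put
\[ \Gamma^{(j)}=\dd T_j\cdot T_j^{-1}+T_j\Gamma T_j^{-1}.\]
An irreducible form $Q$ is \emph{ordinary} if there is a $j$ such that $Q\nmid D_j$ and $\Gamma^{(j)}$ has no pole along $Q$. Otherwise $Q$ is \emph{special}. Irreducible forms are always taken up to scalars.
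\end{definition}

\begin{lemma}\label{lemSpecial}
Let $Q$ be special. Then
\begin{equation}\label{eqnMass} \sum_{p\in S^\circ}\nu_pv_p(Q)\geq(1-O(\eps))\deg Q.\end{equation}
In particular $Q\neq x_0$. For $a\geq 1$ the entries and the $2\times2$ minors of $\Gamma_a$ have at most simple poles along $Q$.
\end{lemma}
\begin{proof}
Choose $j$ with $Q\nmid D_j$. Some row of a coefficient matrix of $\Gamma^{(j)}$ has a pole along $Q$. This row expresses a second partial of $f$ in terms of the $f_a$ with $a\neq j$. Multiplying it by its least common denominator, we get a small vector $D'$ with $D'_j=0$, which is nonzero modulo $Q$, such that $Q$ divides $\sum D'_af_a$. Hence (\ref{eqnMass}) follows from Lemmas~\ref{lemTwo} and~\ref{lemGood}.

Let $\psi=A/B$ be an entry or a $2\times 2$ minor of $\Gamma_a$, in lowest terms. Let $\psi^p$ be the corresponding entry or minor for $\Gamma^p$. By (\ref{eqnModel}) the germ $y\psi^p$ is holomorphic, and for $p\in S^\circ$ we have $v(\psi-\psi^p)\geq d/4$. Hence $yA\in(B)+\fa_{d/4}$. Suppose that $Q^2$ divides $B$, and apply Lemma~\ref{lemDiv} with $G=Q^2$. We have $\sum_{i\in I_p}m_i\leq v_p(Q)$, since each of these $y_i$ divides $\ini(Q)$. We obtain $\sum_{p\in S^\circ}\nu_pv_p(Q)=O(\eps)\deg Q$, contradicting (\ref{eqnMass}).
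\end{proof}

\begin{proposition}\label{prpW}
There is a form $W=\prod Q^{\lambda_Q}$ of degree $n(d-1)$ with $\theta=\dd W/W$. It has the following properties.
\begin{enumerate}
\item If $Q$ is ordinary, then $\lambda_Q=\ord_QD_0$.
\item Let $Q$ be a special factor of $W$. For $p\in S^\circ$ let $I_p(Q)$ be the set of $i$ with $y_i\mid\ini(Q)$ and $k_i=\lambda_Q+1$. Then
\[ (d-1)\sum_{p\in S^\circ}\nu_p\,|I_p(Q)|\geq(1-O(\eps))\lambda_Q\deg Q.\]
In particular $\lambda_Q+1$ is an exponent of some singular point.
\item For $p\in S^\circ$ there is a $c_p\in\C^*$ with $W\equiv c_p\det U_p\bmod\fa_{n(d-1)+d/2}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The form $\theta^p=\tr\Gamma^p$ is closed, so $v_p(\dd\theta)\geq d/4$ on $S^\circ$. By the zero estimate $\theta$ is closed on the chart $x_0=1$. Since $\theta-n(d-1)\dd x_0/x_0$ is pulled back from this chart, $\theta$ is closed on $\C^{n+1}$.

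Along an ordinary $Q$ the form $\theta+\dd\log(D_j/D_0)=\tr\Gamma^{(j)}$ is regular. Along a special $Q$ the form $\theta$ has at most a simple pole, by Lemma~\ref{lemSpecial}. Being closed and homogeneous of degree zero, $\theta$ therefore equals $\sum\lambda_Q\dd Q/Q$ for constants $\lambda_Q\in\C$, and (1) holds. Contracting with the Euler vector field gives $\sum\lambda_Q\deg Q=n(d-1)$.

Let $Q$ be special with $\lambda_Q\neq0$. Choose $a\geq1$ with $\partial_aQ\neq0$, and write $\tr\Gamma_a=A/(QB)$ in lowest terms. Then
\[ A\equiv\lambda_QB\,\partial_aQ\bmod Q,\qquad yA\equiv QB\,y\theta^p(\partial_a)\bmod\fa_{d/4}\quad(p\in S^\circ).\]
Apply Lemma~\ref{lemDiv} with $G=Q$, and let $i\in I_p$. Write $Q\equiv y_iQ'\bmod\fa_\rho$ and put $\mathfrak b=(y_i)+\fa_{\rho/2}$. The first congruence gives
\[ A\equiv\lambda_QBQ'\partial_ay_i\bmod\mathfrak b.\]
In the second one we cancel $y_i$, set $y_i=0$ and cancel $y/y_i$. By (\ref{eqnModel}) this gives
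\[ A\equiv(k_i-1)BQ'\partial_ay_i\bmod\mathfrak b.\]
Since $A\notin\mathfrak b$, we find $\lambda_Q=k_i-1$. By Lemma~\ref{lemDiv} and (\ref{eqnMass}) we have
\[ \sum_{p\in S^\circ}\nu_p\sum_{i\in I_p}m_i\geq(1-O(\eps))\deg Q.\]
So some $I_p$ is nonempty, and $\lambda_Q$ is a positive integer. Hence $W$ is a form. Moreover $I_p\subset I_p(Q)$ and $m_i=(d-1)/\lambda_Q$ for $i\in I_p$, which proves (2). Finally, (3) is Lemma~\ref{lemInt} for $\Xi=W/\det U_p$.
\end{proof}

\begin{lemma}\label{lemPoly}
Let $\bu=(u_1,\dots,u_n)$ be a nonzero solution of (\ref{eqnSys}) whose entries are algebraic functions. Then there is a form $\phi\in R_d$ with $u_a=\partial_a\phi$ for $a\geq1$ and $\sum_{a=0}^n D_a\partial_a\phi=0$. We have $\phi=\mathbf e\cdot\bu$ for a small row vector $\mathbf e$ which is independent of $\bu$ and satisfies $f=\mathbf e\cdot\bff$.

If $Q$ is a multiple factor of $\phi$, then $Q$ is a special factor of $W$ and $\ord_Q\phi=\lambda_Q+1$.
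\end{lemma}
\begin{proof}
Put $u_0=-\sum_{a\geq1}D_au_a/D_0$, and define $\mathbf e$ and $\phi$ by $\phi=\mathbf e\cdot\bu=\frac1d\sum_{a=0}^nx_au_a$. By Euler's formula $\mathbf e\cdot\bff=f$, so $(\partial_a\mathbf e+\mathbf e\Gamma_a)\cdot\bff=f_a$. By Lemma~\ref{lemRel}(1) this determines the small vector $\partial_a\mathbf e+\mathbf e\Gamma_a$. It follows that $\partial_a\phi=u_a$ for $a=0,\dots,n$.

Let $Q$ be ordinary. Then $(u_a)_{a\neq j}=T_j\bu$ solves a system without pole along $Q$. Hence it is unramified, regular and nonzero at a general point of $V(Q)$. Since $Q\nmid D_j$, also $u_j$ and $\phi$ are regular there.

Let $Q$ be special. Choose $a\geq1$ with $\partial_aQ\neq0$, and restrict to a general line in the direction of $\partial_a$. At a point of $V(Q)$ the restricted system has at most a simple pole. By Lemma~\ref{lemSpecial} its residue has rank at most one, so its eigenvalues are $0$ and $\lambda_Q$. In the Puiseux expansion of $\bu$, the terms whose exponents lie in a fixed class modulo $\Z$ form a solution, and the leading exponent of a solution is an eigenvalue of the residue. Hence $\bu$ is unramified along $Q$, and its order is $0$ or $\lambda_Q$. Since $\partial_a\phi$ has no pole along $Q$, neither has $\phi$.

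So $\phi$ is an algebraic function on $\C^{n+1}$ which is unramified and regular in codimension one. It is therefore a polynomial, and it is homogeneous of degree $d$ because $\sum x_a\partial_a\phi=d\cdot\phi$. If $Q^2$ divides $\phi$, then all $u_a$ vanish along $Q$. By the above, $Q$ is special and $\bu$ has order $\lambda_Q>0$.
\end{proof}

\begin{proposition}\label{prpDec}
There are forms $\phi_i=a_ih_i$ of degree $d$ with $f=\phi_1+\dots+\phi_n$ such that the following holds.
\begin{enumerate}
\item The form $a_i$ is small, squarefree and coprime to $h_i$.
\item The $h_i$ are pairwise coprime, and each is a product of powers $Q^{\lambda_Q+1}$ of distinct special factors $Q$ of $W$.
\item We have $\sum_aD_a\partial_a\phi_i=0$.
\item For $p\in S^\circ$ there is an invertible constant matrix $(c_{li})$ with
\[ \phi_i\equiv\sum_lc_{li}y_l^{k_l}\bmod\fa_{d-1+d/2}.\]
\end{enumerate}
\end{proposition}
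\begin{proof}
Apply Proposition~\ref{prpSiegel} on $S^\circ$ to $W$ and the monomials of degree $n$ in $f_1,\dots,f_n$, taking for the $u_l$ the monomials of degree $n$ in the $z_i$. This is possible by Proposition~\ref{prpW}(3). We obtain
\[ cW=\Phi(\bff),\]
where $c$ is a small form and $\Phi\in R[Z_1,\dots,Z_n]$ is homogeneous of degree $n$ in $Z$, with small coefficients. By Lemma~\ref{lemRel}(1) we have $c\neq0$. For $p\in S^\circ$, Lemma~\ref{lemSep} gives
\begin{equation}\label{eqnSplit} \Phi(Z)\equiv c\,c_p\det M\prod_{i=1}^n(M^{-1}Z)_i\bmod\fa_{d/2}.\end{equation}

The products of $n$ linear forms make up a closed cone in the space of forms of degree $n$. Its equations depend only on $n$. Evaluated at $\Phi$ they give small forms, which vanish by (\ref{eqnSplit}) and the zero estimate. Hence $\Phi=\ell_1\cdots\ell_n$ for linear forms $\ell_i$ over the algebraic closure $\overline K$ of $K=\C(x_0,\dots,x_n)$. By Lemma~\ref{lemBez}(1) there is a $p\in S^\circ$ with $v_p(c)<d/2$. At this point (\ref{eqnSplit}) shows that $\Phi/c$ has nonzero Hessian. So the $\ell_i$ are linearly independent.

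Extend $\partial_a$ to a derivation $\nabla_a$ of $\overline K[Z]$ by $\nabla_aZ=\Gamma_aZ$. Differentiating $cW=\Phi(\bff)$ and using Lemma~\ref{lemRel}(1) we get
\[ \nabla_a\Phi=(\partial_ac/c+\tr\Gamma_a)\Phi.\]
Hence $\nabla_a\ell_i=\beta_{ia}\ell_i$ with $\beta_{ia}\in\overline K$. In other words, the system (\ref{eqnSys}) is diagonal in the coordinates $\ell_i$. Therefore the vectors $\bu_i$ defined by $\ell_l(\bu_i)=\delta_{il}\ell_i(\bff)$ are algebraic solutions with sum $\bff$. They are linearly independent, because $\prod\ell_i(\bff)=cW\neq0$. Lemma~\ref{lemPoly} yields forms $\phi_i=\mathbf e\cdot\bu_i$ with sum $f$, satisfying (3).

In particular the $\bu_i$ are defined over $K$. After rescaling, the $\ell_i$ are therefore factors of $\Phi$ in $R[Z]$, and so they are small. Then the $\beta_{ia}$ and the dual basis $(\mathbf b_i)$ of $(\ell_i)$ are small as well. Since $\phi_i=(\mathbf e\cdot\mathbf b_i)\ell_i(\bff)$, the form $\dd\phi_i/\phi_i$ is small. Hence so is the product $a_i$ of the simple factors of $\phi_i$. This proves (1).

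Let $U$ be the matrix with columns $\bu_i$. Then $\dd\log\det U=\theta$, so $\det U$ is a constant multiple of $W$. If $Q$ divides $h_i=\phi_i/a_i$, then $\bu_i$ vanishes to order $\lambda_Q$ along $Q$, by Lemma~\ref{lemPoly}. This can happen for only one $i$, which proves (2).

Let $p\in S^\circ$ and $\Xi=U_p^{-1}U$. Then $\dd\Xi\cdot\Xi^{-1}=U_p^{-1}(\Gamma-\Gamma^p)U_p$. This matrix has valuation at least $d/2$, since all $z_i$ have the same valuation. The columns of $U_p$ are the gradients of the $y_l^{k_l}$, so Lemma~\ref{lemInt} gives (4) up to an additive constant. This constant is zero, since $v(\phi_i)\geq v(\bu_i)-v(D_0)>0$.
\end{proof}

\begin{proposition}\label{prpSame}
Suppose that all singular points have type $(k_1,\dots,k_n)$. After renumbering the $\phi_i$, there are forms $g_i$ such that $\phi_i/g_i^{k_i}$ is a small form. Moreover, there is a point $p\in S$ at which the $g_i$ are local coordinates and the $\phi_i/g_i^{k_i}$ do not vanish.
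\end{proposition}
\begin{proof}
The ordinary factors of $W$ contribute only $O(\eps d)$ to its degree. Summing Proposition~\ref{prpW}(2) over the special factors therefore gives
\[ \sum_{p\in S^\circ}\nu_p\sum_Q|I_p(Q)|\geq n-O(\eps).\]
For $p\in S^\circ$, the initial form of $W$ is a constant multiple of $\prod y_i^{k_i-1}$. Hence the sets $I_p(Q)$ are pairwise disjoint. It follows that they cover $\{1,\dots,n\}$ for all $p$ in a set $S'\subset S^\circ$ with $\nu(S')\geq1-O(\eps)$. At such a point every factor $Q$ of $W$ which vanishes at $p$ is special, and $\ini(Q)$ is a constant multiple of $\prod_{i\in I_p(Q)}y_i$. By Lemma~\ref{lemBez}(1) we may also assume that $v_p(a_i)<d-1$ for all $i$ and all $p\in S'$.

Let $p\in S'$. Since $v_p(\phi_i)\geq d-1$, each $h_i$ has a factor $Q_i$ vanishing at $p$. The $Q_i$ are distinct, so each $I_p(Q_i)$ has one element. Hence the $Q_i$ are local coordinates, and the numbers $\lambda_{Q_i}+1$ are a permutation of $k_1,\dots,k_n$.

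Let $Q_i'$ be a factor of $h_i$ of largest multiplicity, and let $l_i$ be this multiplicity. All partials of $f$ lie in the ideal generated by the $(Q_i')^{l_i-1}$. So a common zero of the $Q'_i$ is a singular point with Milnor number at least $\prod(l_i-1)$. Therefore $\prod(l_i-1)\leq\prod(k_i-1)=\prod\lambda_{Q_i}$, which forces $l_i=\lambda_{Q_i}+1$ for all $i$.

Renumber so that $l_i=k_i$, and let $g_i$ be the product of the factors of $h_i$ of multiplicity $k_i$. For $p\in S'$ we have $v_p(g_i)\geq(d-1)/(k_i-1)$. By Lemma~\ref{lemBez}(1) we get $k_i\deg g_i\geq(1-O(\eps))d$, so $\phi_i/g_i^{k_i}$ is small. Finally, at $p\in S'$ the initial form of $\phi_i$ is a linear combination of the $y_l^{k_l}$ and is divisible by $\ini(Q_i)^{k_i}$. Hence $\phi_i/Q_i^{k_i}$ is a unit at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The first statement follows from Propositions~\ref{prpDec} and~\ref{prpW}(2), and the second from Proposition~\ref{prpSame}.
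\end{proof}

\section{Application to the Alexander polynomial}\label{secAlex}
In this section all singular points of $X$ have type $(k_1,\dots,k_n)$, and $\alpha=\sum1/k_i$. The Alexander polynomial $\Delta_X\in\Z[t]$ is the characteristic polynomial of the monodromy on $H^{n-1}(f^{-1}(1))$. We recall how it is computed.

\begin{notation}
The \emph{level} of a monomial $\prod y_i^{b_i}$ is $\sum(b_i+1)/k_i$. Let $\cI_{p,\beta}\subset\cO_p$ be the ideal generated by the monomials of level larger than $\beta$. The \emph{local spectrum} consists of the levels of the monomials with $b_i\leq k_i-2$ for all $i$, counted with multiplicity. Let $J^{\sat}$ be the saturation of the Jacobian ideal of $f$. Its \emph{defect} in degree $j$ is $\mu(X)-\dim(R/J^{\sat})_j$.
\end{notation}

The following facts come from Dimca's method \cite[Chapter 6]{Dim}. In this form they can be found in \cite[Lemma 3.3, Proposition 3.4 and Example 4.1]{Klo}. For $n=2$ and $\beta=1$, the second statement is the classical count of the components of a curve by means of its adjoints.

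\begin{proposition}\label{prpSpec}
There are integers $n_\beta\geq0$, for $\beta\in(0,n)\cap\frac1d\Z$, such that:
\begin{enumerate}
\item $\Delta_X(t)=\prod_\beta(t-\exp(2\pi i\beta))^{n_\beta}$.
\item $n_\beta$ is the dimension of the cokernel of the natural map $R_{\beta d-n-1}\to\bigoplus_{p\in S}V_{p,\beta}$, where $V_{p,\beta}$ is a certain quotient of $\cO_p/\cI_{p,\beta}$ whose dimension is the multiplicity of $\beta$ in the local spectrum.
\item $n_\beta=n_{n-\beta}$, and for $\beta>1$ the number $n_\beta$ is at most the defect of $J^{\sat}$ in degree $\beta d-n-1$.
\end{enumerate}
\end{proposition}

We put $n_\beta=0$ for all other $\beta$. Since $\cI_{p,\alpha}$ is the maximal ideal, condition (2) of Theorem~\ref{thmZar} says that $n_\alpha>0$.

\begin{lemma}\label{lemCount}
Suppose that $\alpha<1$ and $n_\alpha>0$. Then $|S|\geq d^n/(k_1\cdots k_n)$. Moreover, there is a nonzero closed polynomial $n$-form $\omega$ on $\C^{n+1}$, homogeneous of degree $\alpha d$, with $\dd f\wedge\omega=0$. Here $\deg\dd x_a=1$.
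\end{lemma}
\begin{proof}
Let $w_p$ be the monomial valuation with $w_p(y_i)=1/k_i$. Suppose that $|S|\prod k_i<d^n$. Counting conditions, we find a rational number $c>0$ and a nonzero form $P$ of some large degree $N$ with $w_p(P)\geq(1+c)N/d$ for all $p\in S$. For a rational number $t>0$ close to zero consider the $\Q$-divisor
\[ (\alpha-t(1+c))X+\frac{td}{N}V(P).\]
Its degree is less than $\alpha d$. It is klt outside $S$, because $\alpha<1$. It is not klt at any $p\in S$, because its order for $w_p$ is at least the sum $\alpha$ of the weights. By Nadel's vanishing theorem \cite[Theorem 9.4.8]{Laz}, the finite scheme defined by its multiplier ideal imposes independent conditions in degree $\alpha d-n-1$. Then so does $S$, a contradiction.

By Proposition~\ref{prpSpec}(3), $J^{\sat}$ has positive defect in degree $(n-\alpha)d-n-1$. By \cite[Theorem 3.1]{DimSyz}, the defect in degree $j$ equals the dimension of $H^n(\Omega^\bullet,\dd f\wedge)$ in degree $nd-n-1-j$. This gives a nonzero $\omega$ of degree $\alpha d$ with $\dd f\wedge\omega=0$. By \cite[Theorem 2.1]{DimSai}, the exterior derivative induces the zero map $H^n(\Omega^\bullet,\dd f\wedge)\to H^{n+1}(\Omega^\bullet,\dd f\wedge)$ in degrees at most $\alpha d$. So $\dd\omega\in\dd f\wedge\Omega^n$, and $\dd\omega=0$ since $\alpha d<d$.
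\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmZar}]
Suppose that $f=\sum g_i^{k_i}$. A common zero of the $g_i$ of multiplicity $e$ is a singular point with Milnor number at least $e\prod(k_i-1)$. Hence $V(g_1,\dots,g_n)$ is a reduced complete intersection contained in $S$. It fails to impose independent conditions in degree $\sum\deg g_i-n-1$. So (1) implies (2).

Suppose now that (2) holds. Take $k_0>\max(n,n/\eps_0)$. By Lemma~\ref{lemCount} we have
\begin{equation}\label{eqnMil} \mu(X)\geq d^n\prod(1-1/k_i)\geq(1-\eps)(d-1)^n,\qquad\eps=n/\min k_i.\end{equation}
So Section~\ref{secDec} applies, and $f=\sum\phi_i$. The coefficients of the form $\omega$ of Lemma~\ref{lemCount} give a small relation between $f_0,\dots,f_n$. By Lemma~\ref{lemRel}(1) it is proportional to $D$. By Proposition~\ref{prpDec}(3) we get
\[ \omega=r\,\dd\phi_1\wedge\dots\wedge\dd\phi_n\]
for a rational function $r\neq0$.

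Let $p$ be as in Proposition~\ref{prpSame}. Near a point of $\C^{n+1}$ over $p$, the functions $x_0$ and $Y_i=\phi_i^{1/k_i}$ are local coordinates, and $\omega=u\,\dd Y_1\wedge\dots\wedge\dd Y_n$ with $u$ holomorphic. Since $\omega$ is closed, $u$ is a power series in the $Y_i$ only. It is homogeneous of degree zero and the $Y_i$ have positive degree, so $u$ is constant. Hence $\prod\phi_i^{1/k_i}$ is a constant multiple of $r\prod\phi_i$. Therefore
\[ \sum_i\frac{\ord_Q\phi_i}{k_i}\in\Z\qquad\mbox{for every irreducible form }Q.\]

If $Q$ divides none of the $h_i$, then this sum is at most $\alpha<1$, so $Q$ divides none of the $\phi_i$. Suppose that $Q$ divides $h_j$. By (\ref{eqnMass}) it vanishes at some $p\in S^\circ$. By Proposition~\ref{prpDec}(4), the initial forms of the $\phi_i$ for the weights $1/k_l$ are linearly independent combinations of the $y_l^{k_l}$. So $p$ is an isolated common zero of $\phi_1,\dots,\phi_n$, and $Q$ cannot divide two of them. Hence $k_j$ divides $\ord_Q\phi_j$. We conclude that each $\phi_i$ is a $k_i$-th power, which is (1).

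If the $k_i$ are pairwise coprime, then the elements of the local spectrum are distinct modulo $\Z$, and $\exp(2\pi i\alpha)$ has order $k_1\cdots k_n$. By Proposition~\ref{prpSpec}, its multiplicity as a zero of $\Delta_X$ is $n_\alpha$. Since $\Delta_X\in\Z[t]$, the same holds for every root of unity of this order. If the $k_i$ are distinct primes, then $\exp(2\pi i\beta)$ has this order for every $\beta$ in the local spectrum, so $\Delta_X$ has no other zeros.
\end{proof}

\section{Examples}\label{secExa}
We first check that the hypersurfaces described by Theorem~\ref{thmMain} do occur.

\begin{example}
Let $f=\sum a_ig_i^{k_i}$, with general forms $a_i$ and $g_i$ such that $\deg a_i+k_i\deg g_i=d$. By Bertini's theorem the singular points are the common zeros of the $g_i$, and they have type $(k_1,\dots,k_n)$. Hence
\[ \mu(X)=\prod_i(1-1/k_i)(d-\deg a_i).\]
If $k_i\geq1/\eps$ and $\deg a_i\leq\eps d$, then this is at least $(1-2n\eps)d^n$.
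\end{example}

The next two examples prove Theorem~\ref{thmPair}.

\begin{example}
Let $X$ be as in Theorem~\ref{thmPair}, with $k=\min k_i\geq k_0$. Then (\ref{eqnMil}) holds, so $f=\sum a_ig_i^{k_i}$ with $\deg a_i\leq Cnd/k$. Since $k_i$ divides $d$, it also divides $\deg a_i$. If $d<k^2/(Cn)$, then the $a_i$ are therefore constant, and $X$ is of torus type.
\end{example}

\begin{example}
Fix $k_1,\dots,k_n\geq2$ and let $d$ be a large common multiple. In this example implied constants may depend on the $k_i$. We take $f=\sum a_ig_i^{k_i}$ with $\deg a_i=k_i$ and $\deg g_i=e_i:=d/k_i-1$. Compared with a hypersurface of torus type we lose
\[ s=\prod(e_i+1)-\prod e_i=O(d^{n-1})\]
singular points. We will recover them by a special choice of $g_1$.

Fix $N\geq n\max k_i$ such that $\sum y_i^{k_i}$ is $N$-determined. Choose points $q_1,\dots,q_s$ in a cubical grid in $\C^n$ with $O(d^{1-1/n})$ points on each side. Using products of linear forms we find a $d_0=O(d^{1-1/n})$ such that the forms of any degree at least $d_0$ have arbitrary $N$-jets at the $q_l$. After increasing $d_0$ by one, the forms whose jets all vanish have no further common zero.

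Choose $a_1,\dots,a_n$ and $g_2,\dots,g_n$ general. Put $f'=\sum_{i\geq2}a_ig_i^{k_i}$, and let $Y$ be the smooth curve $V(g_2,\dots,g_n)$. By Bertini's theorem $V(f')$ and $V(a_1,f')$ are smooth outside $Y$. The form $a_1f'$ does not vanish at the $q_l$. Extracting $k_1$-th roots, we can therefore prescribe invertible $N$-jets of $g_1$ at the $q_l$ in such a way that $f=a_1g_1^{k_1}+f'$ has a point of type $(k_1,\dots,k_n)$ at each $q_l$. Since $e_1\geq d_0$, there are forms $g_1$ with these jets. We take a general one. Then $V(g_1)$ meets $Y$ transversally in a set $S_0$ of $\prod e_i$ points at which no $a_i$ vanishes. These are points of type $(k_1,\dots,k_n)$.

There are no other singular points. A singular point with $g_1=0$ is singular on $V(f')$, so it lies in $S_0$. At a point of $X$ with $a_1=0$ and $g_1\neq0$ we have $\dd f=g_1^{k_1}\dd a_1+\dd f'$, which is nonzero both on $Y$ and outside $Y$. At a point other than the $q_l$ with $a_1g_1\neq0$, the value of $f$ depends submersively on $g_1$, so generic smoothness applies. Hence $X$ has exactly $d^n/(k_1\cdots k_n)$ singular points.

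To see that $\Delta_X=1$ it suffices, by Proposition~\ref{prpSpec}, to show that
\[ R_{\beta d-n-1}\to\bigoplus_{p\in S}\cO_p/\cI_{p,\beta}\]
is surjective for $\alpha\leq\beta<n$. At the points of $S_0$ we use the coordinates $y_i=a_i^{1/k_i}g_i$. If $\prod y_i^{b_i}$ has level at most $\beta$, then
\[ \beta d-n-1-\sum b_ie_i\geq\sum e_i-1.\]
The complete intersection $S_0$ imposes independent conditions in all degrees at least $\sum e_i-n$. By descending induction on the level, the multiples of the forms $\prod g_i^{b_i}$ span the summands with $p\in S_0$.

Let $b$ be the smallest integer with $\alpha+b/k_1>\beta$. The form $g_1^b$ lies in $\cI_{p,\beta}$ for $p\in S_0$ and is a unit at the $q_l$. Moreover
\[ \beta d-n-1-be_1\geq(\alpha-1/k_1)d-n-1\geq d_0.\]
So the multiples of $g_1^b$ map to zero at $S_0$ and have arbitrary $N$-jets at the $q_l$. This proves surjectivity.

Thus $X$ and a general hypersurface of torus type have the same degree and analytically equivalent singularities, but different Alexander polynomials.
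\end{example}

\begin{thebibliography}{99}

\bibitem{ACL} E.~Artal Bartolo, J.~I. Cogolludo-Agust\'in and A.~Libgober, \emph{Albanese varieties of cyclic covers of the projective plane and orbifold pencils}, Nagoya Math. J. \textbf{227} (2017), 189--213.

\bibitem{CogLib} J.~I. Cogolludo-Agust\'in and A.~Libgober, \emph{Mordell--Weil groups of elliptic threefolds and the Alexander module of plane curves}, J. Reine Angew. Math. \textbf{697} (2014), 15--55.

\bibitem{Deg} A.~Degtyarev, \emph{Oka's conjecture on irreducible plane sextics}, J. Lond. Math. Soc. (2) \textbf{78} (2008), 329--351.

\bibitem{Dim} A.~Dimca, \emph{Singularities and topology of hypersurfaces}, Universitext, Springer, New York, 1992.

\bibitem{DimSyz} A.~Dimca, \emph{Syzygies of Jacobian ideals and defects of linear systems}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{56} (2013), 191--203.

\bibitem{DimPap} A.~Dimca and S.~Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. (2) \textbf{158} (2003), 473--507.

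\bibitem{DimSai} A.~Dimca and M.~Saito, \emph{Generalization of theorems of Griffiths and Steenbrink to hypersurfaces with ordinary double points}, Bull. Math. Soc. Sci. Math. Roumanie \textbf{60} (2017), 351--371; arXiv:1403.4563.

\bibitem{dPW} A.~A. du Plessis and C.~T.~C. Wall, \emph{Application of the theory of the discriminant to highly singular plane curves}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999), 259--266.

\bibitem{GLS} G.-M. Greuel, C.~Lossen and E.~Shustin, \emph{Castelnuovo function, zero-dimensional schemes and singular plane curves}, J. Algebraic Geom. \textbf{9} (2000), 663--710.

\bibitem{Huh} J.~Huh, \emph{Milnor numbers of projective hypersurfaces with isolated singularities}, Duke Math. J. \textbf{163} (2014), 1525--1548.

\bibitem{Klo} R.~Kloosterman, \emph{Deformations of hypersurfaces with non-constant Alexander polynomial}, arXiv preprint, 2021.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, Berlin, 2004.

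\bibitem{SST} D.~Siersma, J.~Steenbrink and M.~Tib\u{a}r, \emph{On Huh's conjectures for the polar degree}, J. Algebraic Geom. \textbf{30} (2021), 189--203.

\bibitem{Zar29} O.~Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. \textbf{51} (1929), 305--328.

\bibitem{Zar31} O.~Zariski, \emph{On the irregularity of cyclic multiple planes}, Ann. of Math. (2) \textbf{32} (1931), 485--511.

\end{thebibliography}

\end{document}
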